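# Above the Glauberman correspondence without the classification of endo-permutation modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladisch showed that "magic representations" induce Morita equivalences and character correspondences, and that they exist above the Glauberman correspondence. Hence blocks lying over Glauberman correspondents are Morita equivalent to their Brauer correspondents over $\mathbb F_p$ and $\mathbb Q_p$. The existence proof rests on a splitting theorem of Dade, Puig and Turull, and through it on Dade's classification of endo-permutation modules for abelian $p$-groups. We replace all of this by a short argument that uses the Jordan form of one matrix and unique factorization of polynomials.

## 1. Statements and previous work

Throughout, $G=KH$ is a finite group, $K\trianglelefteq G$, $H\le G$ and $L=K\cap H$. The characters $\theta\in\operatorname{Irr}K$ and $\varphi\in\operatorname{Irr}L$ have central idempotents $e_\theta,e_\varphi$, and $n=(\theta_L,\varphi)>0$. Modules are right modules, and $s^g=g^{-1}sg$.

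### The two settings of [La]

**Setting I (invariant characters).** Both characters are $H$-invariant and have values in a field $R$. If $R$ has characteristic $p$, they have $p$-defect zero. Put $e=e_\theta$, $f=e_\varphi$, $i=ef$ and $S=(iRKi)^L$. By the double centralizer theorem, $S$ is central simple of degree $n$. Put $S_0=S$, and let $\varepsilon(h)$ be the identity of $S$ for $h\in H$.

**Setting II (Glauberman correspondents).** Here $H=N_G(P)$ for a $p$-subgroup $P$ with $P\cap K=1$, so $L=C_K(P)$. Both characters have $p$-defect zero, $\theta$ is $P$-invariant, and $\operatorname{Br}_P(\bar e_\theta)=\bar e_\varphi$. Bars denote reduction modulo $p$, and $\operatorname{Br}_P$ is the Brauer homomorphism. Every $G$-conjugate of $\theta$ is a Galois conjugate of $\theta$ over $\mathbb Q_p$.

The map $\operatorname{Br}_P$ is multiplicative and commutes with $H$ and with Galois automorphisms. So $\theta$ and $\varphi$ have the same stabilizer under these combined actions. In particular $\mathbb Q_p(\theta)=\mathbb Q_p(\varphi)$. This field is unramified; let $\mathcal O$ be its ring of integers. Let $e,f,i\in\mathbb Z_pK$ be the sums of the Galois conjugates of $e_\theta$, $e_\varphi$ and $e_\theta e_\varphi$. They are $H$-invariant idempotents, and we use the same letters for their reductions.

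Since the defect is zero,
$$\mathbb Z_pKe\cong\mathcal OKe_\theta\cong M_{\theta(1)}(\mathcal O),\qquad \mathbb Z_pLf\cong\mathcal OLe_\varphi\cong M_{\varphi(1)}(\mathcal O).$$
Thus $i\mathbb Z_pKi\cong M_{n\varphi(1)}(\mathcal O)$, and the centralizer of $L$ in this algebra is isomorphic to $M_n(\mathcal O)$. Fix such an isomorphism. For $R\in\{\mathbb F_p,\mathbb Z_p,\mathbb Q_p\}$ put
$$S=(iRKi)^L=M_n(R\otimes\mathcal O),\qquad S_0=M_n(R).$$
The group $H$ acts on the centre $R\otimes\mathcal O$ of $S$, with kernel $H_\theta$. Let $\varepsilon(h)$ be the resulting entrywise action of $h$ on matrices.

In both settings we have
$$S_0\otimes_RRLf\cong iRKi\ \text{ by multiplication},\qquad RK\,i\,RK=RKe. \tag{1}$$
A *magic representation* (called *crossed* in Setting II) is a map $\sigma:H/L\to S^\times$ such that
$$s^h=s^{\varepsilon(h)\sigma(h)},\qquad \sigma(gh)=\sigma(g)^{\varepsilon(h)}\sigma(h)\qquad(s\in S,\ g,h\in H). \tag{2}$$

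### The theorems

**Theorem A** ([La, Theorem 11.1, Corollaries 11.2 and 11.3]). *Assume Setting II.*

1. *For a suitable identification $(i\mathbb Z_pKi)^L=M_n(\mathcal O)$ there is a magic representation $\sigma$ over $\mathbb Z_p$, and hence over $\mathbb F_p$ and $\mathbb Q_p$. It can be chosen so that, for every $h\in C_G(P)$, the element $\bar\sigma(h)$ is $P$-fixed and $\operatorname{Br}_P(\bar\sigma(h))=f$.*
2. *For $R\in\{\mathbb F_p,\mathbb Z_p,\mathbb Q_p\}$, the algebras $RGe$ and $RHf$ are $H/L$-graded Morita equivalent. The equivalence matches each $p$-block with its Brauer correspondent with respect to $P$.*
3. *The resulting character bijection has all the properties in Theorem B. In particular, it preserves fields of values and Schur indices over $\mathbb Q_p$. Corresponding characters lie in Brauer corresponding blocks.*

Write $\operatorname{Irr}(U\mid e)$ for the set of $\chi\in\operatorname{Irr}U$ with $\chi(e)\ne0$. Write $[\chi]$ for the Brauer class of $R(\chi)Ue_\chi$. A subscript $\theta$ or $\varphi$ on a class function denotes its part lying over that character.

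**Theorem B** ([La, Theorem 4.3, and §§3, 6]). *In either setting, let $\sigma$ be a magic representation and put $c_h=h\sigma(h)^{-1}$. For $K\le U\le G$ put $U'=U\cap H$. Then*
$$S_0\otimes_RRU'f\longrightarrow iRUi,\qquad s\otimes hf\longmapsto sc_h, \tag{3}$$
*is an isomorphism of $U/K$-graded algebras. If $S_0\cong M_n(R)$, then $RUe$ and $RU'f$ are graded Morita equivalent.*

*Suppose that $R$ is a field of characteristic zero, and take any $s_0\in S_0$ of reduced trace $1$. The linear map defined by $\chi^\iota(h)=\chi(s_0c_h)$ is independent of $s_0$ and has the following properties.*

- *(a) It maps $\operatorname{Irr}(U\mid e)$ bijectively onto $\operatorname{Irr}(U'\mid f)$, so it is an isometry. It maps $\operatorname{Irr}(U\mid\theta)$ onto $\operatorname{Irr}(U'\mid\varphi)$, and $\chi(1)/\theta(1)=\chi^\iota(1)/\varphi(1)$.*
- *(b) It commutes with restriction, induction, $H$-conjugation, multiplication by class functions of $U/K$, and field automorphisms over $R$.*
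- *(c) For irreducible $\chi$ we have $R(\chi)=R(\chi^\iota)$ and $[\chi]=[S_0\otimes R(\chi)]\,[\chi^\iota]$.*
- *(d) Let $\psi=\operatorname{tr}\sigma$ on $H_\theta/L$. If $U\le G_\theta$ and $\chi\in\operatorname{Irr}(U\mid\theta)$, then $(\chi_{U'})_\varphi=\psi\chi^\iota$ and $((\chi^\iota)^U)_\theta=\psi^*\chi$, where $\psi^*(h)=\psi(h^{-1})$.*

### Previous proofs

Theorem B is formal. The difficulty lies in Theorem A(1), where a group extension must be shown to split.

Dade [D2] announced the underlying splitting theorem, and Puig [Pu] sketched a proof. Turull [Tu] gave a complete proof that includes Galois actions. These proofs use Dade's classification [D1] of endo-permutation modules for abelian $p$-groups. Puig's proof is completed in [Li, Theorem 7.9.1].

Ladisch quotes the abelian case of the splitting theorem. He also quotes Turull's theorem, again based on the classification, that these modules are defined over the prime field. He then reduces to abelian $P$ by composing magic representations.

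The shortest route I know of today is to quote Fu's semilinear version of the splitting theorem [Fu, Theorem 4.2], as Chen [Ch] does for blocks with central defect. That route still rests on the Dade–Puig theorem.

### What is new

The statements above are Ladisch's. The new contribution is Section 2, an elementary proof of the splitting that they require. It handles all $p$-groups and all field automorphisms at once, and it quotes no theorem about endo-permutation modules. The general Dade–Puig theorem allows any matrix algebra as Brauer quotient; we need, and prove, the case of a one-dimensional Brauer quotient.

The proof of Theorem A therefore no longer uses the classification, the Dade–Puig theorem, Turull's rationality theorem, or the composition and approximation arguments of [La, §§8–9]. Its inputs are textbook algebra and the basic facts on blocks and the Brauer homomorphism [NT, Th]. Section 4 gives a short direct verification of Ladisch's isomorphism (3) and its consequences.

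Several ingredients have antecedents.

- Generic Jordan types and their tensor products are studied in [FPS]. Lemma 1 is a direct substitute for that theory.
- Endotrivial modules have one non-projective Jordan block [CFP, Theorem 5.6] and give rise to line bundles [FP]. The subquotients $M_j$ below occur in [BP].
- For $|P|=p$, reading the Glauberman correspondent from Tate cohomology goes back to Alperin and Dade; see [Co, Theorem 1.4.3].
- The last step of Section 2 is the classical argument that $H^2(N,k^\times)$ injects into $H^2(N,k(T)^\times)$.
- Lifting by normalizing determinants is standard, and is also used in [Ch].

## 2. The splitting theorem

Let $k$ be a field of characteristic $p$ and $P$ a finite $p$-group. All modules are finite-dimensional. Transitive permutation $kP$-modules are indecomposable. So, by Krull–Schmidt, a direct summand of a permutation module is isomorphic to the span of some of its orbits.

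Call a $kP$-module $V$ *admissible* if $A=\operatorname{End}_k(V)$ has a basis that is permuted by $P$ and has exactly one fixed element. Then $(\dim V)^2\equiv1\pmod p$, so we may put
$$\beta_V(a)=\operatorname{tr}(a)/\dim V\qquad(a\in A^P).$$
If $a$ is the sum of a nontrivial orbit of basis elements, then $\operatorname{tr}(ab)=0$ for all $b\in A^P$. These sums span a hyperplane of $A^P$, and $\beta_V(1)=1$. Hence
$$\ker\beta_V\text{ is spanned by the nontrivial orbit sums, and }\operatorname{tr}\big((\ker\beta_V)A^P\big)=0. \tag{4}$$

Let $\Gamma\mathrm L(V)$ denote the group of semilinear bijections of $V$.

**Theorem C.** *Let $k$ be finite, and let $P\le\mathrm{GL}(V)$ be a $p$-group for which $V$ is admissible. Let $N$ be the normalizer of $P$ in $\Gamma\mathrm L(V)$. Then $k^\times$ has a complement $N_1$ in $N$ such that*
$$N_1\cap A^P=\{a\in(A^P)^\times:\beta_V(a)=1\}.$$

We shall shrink $V$ equivariantly to a line, at the cost of adjoining indeterminates, and then remove the indeterminates by taking a greatest common divisor.

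### The generic element

In the next two lemmas, $Z$ is an elementary abelian $p$-group and $V$ is a $kZ$-module such that $A=\operatorname{End}_k(V)$ has a $Z$-stable basis. Let $A_0$ be the span of the fixed basis elements. Take indeterminates $t_z$ for $z\in Z$, and put
$$F=k(t_z:z\in Z),\qquad u=\sum_{z\in Z}t_z(z-1)\in FZ .$$
Then $u^p=0$. A subscript $F$ denotes extension of scalars.

**Lemma 1.** *The operator $D(a)=au-ua$ on $A_F$ is nilpotent. It has $\dim A_0$ Jordan blocks of size $1$, and all its other blocks have size $p$.*

*Proof.* First consider $D'(a)=\sum_zt_z(a^z-a)$, the action of $u$ on the permutation module $A_F$. It vanishes on $A_0$. On a nontrivial orbit $\Omega$ of basis elements, some $z\in Z$ acts without fixed points. Specializing this $t_z$ to $1$ and the other variables to $0$ shows that $(D')^{p-1}$ has rank at least $|\Omega|/p$ on $F\Omega$. As $(D')^p=0$, all its blocks on $F\Omega$ have size $p$. So the assertion holds for $D'$.

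We now conjugate $D'$ into $D$ over the subfield $F_0=k(t_z^p:z\in Z)$. For a monomial $t^m=\prod t_z^{m_z}$ put $g_m=\prod z^{m_z}\in Z$. The monomials with all $m_z<p$ form an $F_0$-basis of $F$, and $g_m$ depends only on $m$ modulo $p$. Hence there is an $F_0$-linear bijection $\tau$ of $A_F$ with
$$\tau(at^m)=g_ma\,t^m\qquad\text{for all }a\in A\text{ and all }m.$$
Since $Z$ is abelian,
$$\tau D'(at^m)=\sum_zg_mz(a^z-a)\,t_zt^m=\sum_z(g_maz-zg_ma)\,t_zt^m=D\tau(at^m).$$
So corresponding powers of $D$ and $D'$ have equal ranks over $F_0$, and therefore over $F$. ∎

For the action of $u$ on $V_F$, put
$$M_j=(\ker u\cap\operatorname{im}u^{j-1})/(\ker u\cap\operatorname{im}u^{j})\qquad(1\le j\le p).$$
The dimension of $M_j$ is the number of Jordan blocks of size $j$. The centralizer $C=\ker D$ of $u$ acts on each $M_j$. A Jordan decomposition $V_F\cong\bigoplus_jM_j\otimes F[u]/(u^j)$ shows that the algebra homomorphism
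$$\pi:C\longrightarrow\prod_{j<p}\operatorname{End}_F(M_j)$$
is onto.

The $C$-module $\ker u^l/\ker u^{l-1}\cong\ker u\cap\operatorname{im}u^{l-1}$ is filtered by $M_l,\dots,M_p$. So $V_F$ has a filtration in which $M_j$ occurs $j$ times. As $p=0$ in $F$, this gives
$$\operatorname{tr}(c)=\sum_{j<p}j\operatorname{tr}(c\mid M_j)\qquad(c\in C). \tag{5}$$

**Lemma 2.** *The restriction of $\pi$ to $(A_0)_F$ is bijective.*

*Proof.* Use the nondegenerate form $\operatorname{tr}(ab)$ on $A_F$, for which $C^\perp=\operatorname{im}D$. By (5) and the surjectivity of $\pi$,
$$\ker\pi=C\cap C^\perp=\ker D\cap\operatorname{im}D .$$
So the rank of $\pi$ is the number of Jordan blocks of $D$ of size $1$. By Lemma 1 this is $\dim A_0$.

Moreover $C\supseteq(A_F)^Z$. Hence $\ker\pi$ lies in $((A_F)^Z)^\perp$, which is spanned by the elements $a^z-a$. These have coefficient zero at every fixed basis element, so $\ker\pi\cap(A_0)_F=0$. ∎

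### Shrinking to a line

**Lemma 3.** *Let a finite group $N$ act on a field $k$ of characteristic $p$, and semilinearly on a $k$-space $V$. Let $P\trianglelefteq N$ be a $p$-subgroup that acts trivially on $k$ and for which $V$ is admissible.*

*Then there are a finite set $T$ of indeterminates permuted by $N$, and a one-dimensional $k(T)$-space $\Lambda$ with a semilinear $N$-action, with the following property. Every $a\in C_N(P)$ that acts trivially on $k$ acts trivially on $k(T)$, and acts on $\Lambda$ as the scalar $\beta_V(a)$.*

*Proof.* We use induction on $|P|$. If $P=1$, then $\dim V=1$, and we take $T=\varnothing$ and $\Lambda=V$.

Otherwise let $Z=\{z\in Z(P):z^p=1\}$, a nontrivial normal subgroup of $N$. Apply the construction above, using the $P$-stable basis of $A$. Let $N$ act on $F$ by $t_z^{\,g}=t_{z^g}$. Then $N$ acts semilinearly on $V_F$ and commutes with $u$, so it acts on each $M_j$. The group $P$ acts trivially on $F$, as does every $a$ in the statement.

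By (5) with $c=1$, there is $j<p$ such that $M=M_j$ has dimension prime to $p$. By Lemma 2, the $FP$-module $\operatorname{End}_F(M)$ is a direct summand of $(A_0)_F$. It therefore has a $P$-stable basis with at most one fixed element. Its dimension is prime to $p$, so there is exactly one, and $M$ is admissible. Also $Z$ centralizes $\operatorname{End}_F(M)$. So $Z$ acts on $M$ by scalars, and hence trivially.

Let $b\in(A_0)_F$ be the element that acts as $1$ on $M_j$ and as $0$ on the other $M_l$ with $l<p$. It is unique by Lemma 2, so it is $P$-fixed. For $x\in\ker\beta_V$, equations (4) and (5) give
$$0=\operatorname{tr}(xb)=j\operatorname{tr}(x\mid M).$$
Since $A^P=k\cdot1\oplus\ker\beta_V$, it follows that $\beta_M(a|_M)=\beta_V(a)$ for all $a\in A^P$.

Now apply the induction hypothesis to $N/Z$, $P/Z$, $F$ and $M$. ∎

*Proof of Theorem C.* The group $N$ is finite, so Lemma 3 applies. Take $0\ne v\in\Lambda$ and write $vg=d_gv$ for $g\in N$, with $d_g\in k(T)^\times$. Since $k[T]$ is factorial, the $d_g$ have a greatest common divisor $d\in k(T)^\times$. Put $w=dv$.

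Then $k[T]w$ is the smallest cyclic $k[T]$-submodule of $\Lambda$ containing the orbit $vN$. So $N$ preserves this submodule, and also its set of generators, which is $k^\times w$. The scalar subgroup $k^\times\le N$ acts regularly on this set. Hence the stabilizer $N_1$ of $w$ is a complement to $k^\times$. An element $a\in(A^P)^\times$ sends $w$ to $\beta_V(a)w$, which gives the last assertion. ∎

## 3. Proof of Theorem A(1)

Let $E=\mathcal O/p\mathcal O$. Until Step 4 we take $R=\mathbb F_p$, so that $S=\operatorname{End}_E(X)$ with $X=E^n$.

**Step 1: $S$ has a $P$-stable $E$-basis with exactly one fixed element.** Put $i_0=\bar e_\theta\bar e_\varphi$. The $EP$-module $i\mathbb F_pKi\cong i_0EKi_0$ is a direct summand of the permutation module $EK$. Its Brauer quotient is
$$\operatorname{Br}_P(i_0)\,EL\,\operatorname{Br}_P(i_0)=EL\bar e_\varphi,$$
which has dimension $\varphi(1)^2$. Since $P$ centralizes $L$, the same module is a direct sum of $\varphi(1)^2$ copies of $S$. The dimension of the Brauer quotient of a permutation module is its number of fixed basis elements, so the claim follows. In particular $p\nmid n$.

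**Step 2: $H/L$ acts on $X$.** By Skolem–Noether, each ring automorphism of $S$ is conjugation by an element of $\Gamma\mathrm L(X)$, unique up to $E^\times$. The elements that induce automorphisms coming from $P$ form a central extension of a $p$-group by the $p'$-group $E^\times$. This extension is $E^\times\times Q$ for a unique $p$-group $Q$. We have $S^Q=S^P$, and $X$ is admissible for $Q$ by Step 1.

An element of $\Gamma\mathrm L(X)$ that induces $h\in H$ normalizes $Q$. It centralizes $Q$ if $h\in C_G(P)$, because $Q$ acts faithfully on $S$.

Let $N_1$ be given by Theorem C for $Q$ and $X$. Let $\rho(h)$ be the unique element of $N_1$ that induces $h$. By uniqueness, $\rho:H/L\to N_1$ is a homomorphism.

Choose any basis of $X$, and let $\varepsilon(h)$ also denote the coordinatewise action of $h$ on $X$. Then
$$\bar\sigma(h)=\varepsilon(h)^{-1}\rho(h)\in S^\times$$
satisfies (2), because $\varepsilon$ and $\rho$ are homomorphisms.

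**Step 3: the condition on $C_G(P)$.** We choose the basis more carefully. Let $\Gamma$ be the image of $C_G(P)$ in $\operatorname{Aut}E$. The maps $\rho(h)$ for $h\in C_G(P)$ show that the $EQ$-module $X$ is isomorphic to all its $\Gamma$-conjugates. Since $E$ is finite, $X$ is realizable over the fixed field $E^\Gamma$.

(We recall the proof of this standard fact. Write $X$, viewed over $E^\Gamma$, as $Y=\bigoplus Y_l^{r_l}$ with the $Y_l$ indecomposable and pairwise non-isomorphic. By Wedderburn's theorem, $\operatorname{End}_{E^\Gamma Q}(\bigoplus Y_l)$ is commutative modulo its radical. This persists after extending scalars, so $\bigoplus Y_l\otimes E$ is multiplicity-free. But $Y\otimes E\cong X^{|\Gamma|}$. Hence $|\Gamma|$ divides every $r_l$, and $X\cong\bigoplus Y_l^{r_l/|\Gamma|}\otimes E$.)

So there is a basis for which the coordinatewise action $\varepsilon(\Gamma)$ centralizes $Q$. Both $\varepsilon(\Gamma)$ and $N_1\cap E^\times\varepsilon(\Gamma)$ are complements to $E^\times$ in $E^\times\varepsilon(\Gamma)$. By Hilbert's Theorem 90 they are conjugate under $E^\times$. After multiplying the basis by a scalar, we therefore have $\varepsilon(\Gamma)\le N_1$.

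Now let $h\in C_G(P)$. Then $\bar\sigma(h)\in N_1\cap S^P$, so $\beta_X(\bar\sigma(h))=1$. By (4), the element $\bar\sigma(h)-i$ is a sum of relative traces from proper subgroups of $P$. Hence
$$\operatorname{Br}_P(\bar\sigma(h))=\operatorname{Br}_P(i)=f .$$

**Step 4: lifting.** Lift the chosen basis of $E^n$ to a basis of $\mathcal O^n$. This fixes the identification $(i\mathbb Z_pKi)^L=M_n(\mathcal O)$. All $\mathcal O$-algebra automorphisms of $M_n(\mathcal O)$ are inner. So $\bar\sigma(h)$ has a lift $\sigma(h)\in\mathrm{GL}_n(\mathcal O)$ with $s^h=s^{\varepsilon(h)\sigma(h)}$ for all $s$, and this lift is unique up to a factor in $1+p\mathcal O$.

Since $p\nmid n$, taking $n$-th powers is a bijection of $1+p\mathcal O$. Hence exactly one of these lifts has as its determinant a root of unity of order prime to $p$. Choose that one. The element $\sigma(g)^{\varepsilon(h)}\sigma(h)$ has all the properties that define $\sigma(gh)$, so the two are equal. ∎

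## 4. Morita equivalences, characters and blocks

*Proof of Theorem B.* By (2), conjugation by $c_h$ acts on $S$ as $\varepsilon(h)$. So $c_h$ centralizes $S_0$, and
$$c_gc_h=g\,c_h\,\big(\sigma(g)^{\varepsilon(h)}\big)^{-1}=c_{gh}.$$
Also $c_l=li$ for $l\in L$. Thus (3) is a homomorphism of graded algebras. It is bijective in degree $1$ by (1). Every homogeneous component of its domain contains a unit, so it is bijective in every degree.

By (1) again, $i$ generates $RUe$ as an ideal. So $W\mapsto Wi$ is a graded Morita equivalence from $RUe$ to $iRUi$. This proves the assertions about algebras.

Now let $R$ be a field of characteristic zero, and extend scalars to an algebraically closed field. Let $X$ be the simple $S_0$-module over that field. By (3), the rule $Wi=X\otimes W'$ defines an equivalence $W\mapsto W'$ from $U$-modules over $e$ to $U'$-modules over $f$. The characters $\chi$ of $W$ and $\chi'$ of $W'$ satisfy
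$$\chi(sc_h)=\operatorname{tr}(s)\,\chi'(h)\qquad(s\in S_0,\ h\in U'). \tag{6}$$
So $\chi'=\chi^\iota$ for every choice of $s_0$, and $\iota$ is a bijection on irreducible characters.

(a) The formula for $\iota$ does not involve $U$, so $\iota$ commutes with restriction. For $U=K$, equation (6) gives $\theta^\iota(l)=\theta(li)/n=\varphi(l)$, and likewise for the Galois conjugates of $\theta$ over $R$. The rest of (a) follows by restricting to $K$.

(b) Induction is adjoint to restriction, and $\iota$ is an isometry, so $\iota$ commutes with induction. The element $s_0c_h$ is supported on $Kh$ and has coefficients in $R$. This gives the assertions about class functions of $U/K$ and about field automorphisms. For $g\in H$ we have
$$s_0c_{h^g}=(s_0c_h)^{c_g}=\sigma(g)\,(s_0c_h)^g\,\sigma(g)^{-1}.$$
As $\sigma(g)$ is a unit of $iRKi$, applying $\chi^g$ gives $(\chi^g)^\iota(h^g)=\chi^\iota(h)$.

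(c) The fields agree by (b). Over $R(\chi)$, the isomorphism (3) identifies $S_0\otimes R(\chi)U'e_{\chi^\iota}$ with a nonzero corner of $R(\chi)Ue_\chi$. This gives the equation of Brauer classes.

(d) Here the centre of $S$ acts on $Wi$ by scalars, so (6) extends linearly to all $s\in S$. Hence
$$(\chi_{U'})_\varphi(h)=\chi(hi)=\chi(\sigma(h)c_h)=\psi(h)\chi^\iota(h).$$
The second formula is the adjoint of the first, by (a), (b) and Frobenius reciprocity. ∎

*Proof of Theorem A(2) and (3).* Apply Theorem B to the $\sigma$ of Section 3. Since $S_0=M_n(R)$ is split, only the assertions about blocks remain.

Work modulo $p$. A block idempotent $b$ of $\mathbb F_pGe$ corresponds under (3) to the block idempotent $b'=\sum a_hh$ of $\mathbb F_pHf$ for which $bi=\sum a_hc_h$. As $P\trianglelefteq H$, the idempotent $b'$ is supported on $C_G(P)$ [NT, Chapter 5, Theorem 2.8]. Using $\operatorname{Br}_P(e)=f=\operatorname{Br}_P(i)$, we get
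$$\operatorname{Br}_P(b)=\operatorname{Br}_P(bi)=\sum_{h\in C_G(P)}a_h\,h\operatorname{Br}_P\big(\bar\sigma(h)^{-1}\big)=b'f=b'.$$

Block idempotents lift uniquely to $\mathbb Z_p$, and (3) commutes with change of coefficients. So the same blocks correspond over $\mathbb Z_p$ and $\mathbb Q_p$, and corresponding characters lie in corresponding blocks. The argument is unchanged after extending scalars to a splitting $p$-modular system. ∎

**Remark.** The Morita equivalence of Brauer corresponding blocks does not need $e$ to be $G$-invariant. Replace that assumption and $G=KH$ by $KP\trianglelefteq G$, and let $I$ be the stabilizer of $e$ in $G$.

The complements $P'$ to $K$ in $KP$ with $\operatorname{Br}_{P'}(e)\neq0$ are the defect groups of the block $e$ of $\mathbb F_p[KP]$, so they are $K$-conjugate. Hence $I=K(I\cap H)$, and $\operatorname{Br}_P(e^g)\ne0$ only for $g\in KH$. Also $I\cap H$ is the stabilizer of $f$ in $H$. For a block $b$ of $\mathbb F_pIe$ it follows that
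$$\operatorname{Br}_P\operatorname{Tr}_I^G(b)=\operatorname{Tr}_{I\cap H}^H\operatorname{Br}_P(b).$$
Now apply Theorem A to $I$, and the Fong–Reynolds equivalence on each side.
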